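# A short proof of second-order weak convergence for splitting schemes of Lévy driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka and Kohatsu-Higa proved that the Ninomiya–Victoir and Strang schemes for a Lévy driven SDE have weak order two when the continuous components are integrated by a Runge–Kutta method and the small jumps are replaced by a Brownian motion. We give a short proof that uses neither differentiability of stochastic flows nor the backward Kolmogorov equation. The scheme and the solution are both compared with an Euler chain of $n^2$ steps, and one product lemma expands all three.

## 1. Introduction

A basic task of numerical probability is to compute $E[f(X_T(x))]$, where

$$
X_s(x)=x+\int_0^s\tilde V_0(X_r(x))\,dr+\int_0^sV(X_r(x))\,dB_r+\int_0^sh(X_{r-}(x))\,dY_r. \tag{1.1}
$$

Here $X$ takes values in $\mathbf R^N$, $B$ is a Brownian motion in $\mathbf R^d$, and $Y$ is an independent Lévy process in $\mathbf R^d$ without Gaussian part. An $n$-step scheme $X^{(n)}$ has weak order $m$ if $E[f(X_T(x))]-E[f(X_T^{(n)}(x))]=O(n^{-m})$.

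The first-order behavior of the Euler scheme was analyzed by Talay and Tubaro [12] for diffusions and by Protter and Talay [10] in the presence of jumps. Ninomiya and Victoir [8] reached order two for diffusions by a symmetrized splitting in the spirit of Strang [11]. Tanaka and Kohatsu-Higa [13] developed an operator framework for such schemes. They combined it with the small-jump approximation of Asmussen and Rosiński [3] to obtain their final second-order result, [13, Theorem 6.5]. Related frameworks are due to Alfonsi [1], Dörsek and Teichmann [5], and Kohatsu-Higa, Ortiz-Latorre and Tankov [7]; see also the survey [6].

These frameworks apply a local error estimate to $P_sf=E[f(X_s(\cdot))]$, so they need regularity of the exact semigroup. In [13] this comes from the smoothness of the stochastic flow of a jump equation. The semigroups are then expanded through the backward equation, and the expansions are multiplied out for each scheme.

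We prove [13, Theorem 6.5] with two changes of method.

First, we never differentiate $P_sf$. The solution and the scheme are each compared with the Euler chain of step $T/n^2$. The derivatives of this chain are controlled by the chain rule and one moment inequality.

Second, we expand products of operators with an error bound that is independent of the number of factors. Applied to the coordinate operators, this treats the three schemes at once. Applied to $n$ equal factors, it turns a first-order estimate into a second-order expansion. The solution, the Euler chain and the small-jump approximation therefore need only first-order estimates.

Several ingredients are known. The telescoping identity of Section 4 is the classical Lindeberg argument, and we keep it unchanged. Derivative bounds for the discrete chain are used in such arguments by Bally and Rey [4] and by Alfonsi and Bally [2]. The latter also use grids of step $T/n^2$, while retaining flow estimates for the exact semigroup. For a fixed number of factors, our product lemma corresponds to the composition results of [1, 13], and cancellation by reversal goes back to [8, 11]. The contribution here is to combine the uniform product lemma with the Euler reference chain, which removes the regularity theory.

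Section 2 describes the schemes and Section 3 fixes notation. Sections 4 and 5 contain the operator argument. Section 6 applies it to (1.1) and ends with the main result, Theorem 6.4. The Appendix shows that Sections 4 and 5 also give the abstract Theorems 4.1 and 5.1 of [13].

## 2. Weak approximation problem

Write $V=(V_1,\dots,V_d)$, $V_0=\tilde V_0-\frac12\sum_{i=1}^d(DV_i)V_i$ and $B^0_s=s$. Let $(b,0,\nu)$ be the triplet of $Y$ for the truncation $y1_{\{|y|\le1\}}$. We work under the hypotheses of [13].

**Assumption (H).** The functions $\tilde V_0,V_0,V,h$ are smooth, with bounded derivatives of every order $\ge1$. Moreover, $\int|y|^p\nu(dy)<\infty$ for all $p\ge2$.

The last condition says that $Y$ has all moments. This is how condition (2.2) of [13] is used there, although it is printed with $1\wedge|y|^p$. The small jumps may have infinite activity and infinite variation.

Regarding vector fields as differential operators, the generator of $X$ is $L=\sum_{i=0}^{d+1}L_i$, where

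$$
L_0=V_0,\qquad L_i=\tfrac12V_i^2\quad(1\le i\le d),
$$

$$
L_{d+1}g(x)=\nabla g(x)h(x)E[Y_1]+\int\big(g(x+h(x)y)-g(x)-\nabla g(x)h(x)y\big)\nu(dy).
$$

*Continuous components.* For a vector field $U$, let $u\mapsto\exp(uU)x$ be its flow. Fix an explicit Runge–Kutta method

$$
c_5(u,U)x=x+u\sum_l\gamma_l\kappa_l,\qquad \kappa_l=U\Big(x+u\sum_{j<l}\lambda_{lj}\kappa_j\Big),
$$

of order five. As in [13], this means that for $U=V_0,\dots,V_d$ and $u\in\mathbf R$,

$$
|c_5(u,U)x-\exp(uU)x|\le C|u|^6e^{C|u|}(1+|x|^6). \tag{2.1}
$$

Set $\bar X_{i,s}(x)=c_5(B^i_s,V_i)x$ for $0\le i\le d$.

*Jump component.* For $0<\varepsilon\le1$, put

$$
\Sigma_\varepsilon=\int_{|y|\le\varepsilon}yy^*\nu(dy),\qquad \eta(\varepsilon)=\int_{|y|\le\varepsilon}|y|^3\nu(dy).
$$

Let $\hat Y^\varepsilon$ be the Lévy process with triplet $(b,\Sigma_\varepsilon,1_{\{|y|>\varepsilon\}}\nu)$. It has the same mean as $Y$. Let $\bar X_{d+1,s}(x)$ be the solution of $d\xi_s=h(\xi_{s-})\,d\hat Y^\varepsilon_s$ with $\xi_0=x$.

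*The schemes.* Put $t=T/n$ and $Q_{i,s}g(x)=E[g(\bar X_{i,s}(x))]$. Consider the following products:

- N–V (a): $\ Q_{0,t/2}\,Q_{1,t}\cdots Q_{d+1,t}\,Q_{0,t/2}$.
- N–V (b): $\ Q_{0,t}\,Q_{1,t}\cdots Q_{d+1,t}$.
- Splitting: $\ Q_{0,t/2}\cdots Q_{d,t/2}\,Q_{d+1,t}\,Q_{d,t/2}\cdots Q_{0,t/2}$.

One step of a scheme applies independent copies of the corresponding maps $\bar X_{i,s}$, in the listed order or in its reverse according to a fair coin. The coin has no effect in the third case. Let $X^{(n)}_T(x)$ be the result of $n$ independent steps. If the product is written $K_1\cdots K_r$, then

$$
E[f(X_T^{(n)}(x))]=Q^nf(x),\qquad Q=\tfrac12(K_1\cdots K_r+K_r\cdots K_1). \tag{2.2}
$$

## 3. Preliminaries

### 3.1. Notation and assumptions

For $p\ge2$, let $C^k_p$ be the space of $C^k$ functions with finite norm

$$
\|g\|_{k,p}=\max_{|\alpha|\le k}\ \sup_x\frac{|\partial^\alpha g(x)|}{1+|x|^p}.
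$$

For integers $q\ge1$, put $w_q(x)=1+|x|^{2q}$. Constants may depend on $T$, the model, and the exponents $k,p,q$. They never depend on $n$, $\varepsilon$, $x$, the test function, time parameters or summation indices.

For a linear operator $R$, we write $R=O_k(a)$ if for each $p\ge2$ there are $C$ and $q$ such that

$$
|Rg(x)|\le Ca\,\|g\|_{k,p}\,w_q(x),\qquad g\in C^k_p.
$$

In Sections 3–5, the $L_i$ may be any linear operators satisfying

$$
\|L_ig\|_{k,p+2}\le C\|g\|_{k+2,p}. \tag{3.1}
$$

The letters $A,A_j$ denote members of $\{L_0,\dots,L_{d+1},L\}$. By (3.1),

$$
O_k(a)\,A=O_{k+2}(a). \tag{3.2}
$$

### 3.2. Stable operators and steps

Let $K$ be a positive linear operator on the Borel functions of polynomial growth, or on the continuous ones. Call $K$ *stable of length $s$* if $Kw_q\le e^{Cs}w_q$ for every sufficiently large $q$. Lengths add under composition, and averages of stable operators of a given length are stable of that length. If $s$ stays bounded, positivity gives

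$$
K\,O_k(a)=O_k(a). \tag{3.3}
$$

Fix $\rho\ge t^2$. In Section 6 we take $\rho=t^2$.

**Definition 3.1.** Let $0<s\le t$. An *$A$-step of length $s$* is a stable operator $K$ of length $s$ such that

$$
K=I+O_2(s), \tag{S1}
$$

$$
K=I+sA+O_4(st), \tag{S2}
$$

$$
K=I+sA+\tfrac12s^2A^2+O_6(s\rho). \tag{S3}
$$

Each remainder is proportional to $s$, so the remainders can be summed over arbitrarily many short steps.

## 4. Weak rate of convergence

**Theorem 4.1.** *Let $Q$ be stable of length $t=T/n$. Let $R$ be a linear operator with $\|R^jg\|_{k,p}\le C\|g\|_{k,p}$ for $0\le j\le n$ and $p\ge2$. If $Q-R=O_k(ta)$, then $Q^n-R^n=O_k(a)$.*

*Proof.* In the identity

$$
Q^n-R^n=\sum_{j=0}^{n-1}Q^j(Q-R)R^{n-1-j},
$$

each term is $O_k(ta)$, by the bound on the powers of $R$ and by (3.3). Since $nt=T$, the result follows. ∎

Only $R$ has to preserve smoothness. We will use the exact semigroup in the role of $Q$.

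## 5. Algebraic approximations by products of operators

**Lemma 5.1.** *Let $K_j$ be an $A_j$-step of length $s_j$ for $1\le j\le r$, where $r$ may depend on $n$. Suppose that*

$$
\sum_js_j\le(d+2)t,\qquad\sum_js_jA_j=tA.
$$

*Then $\frac12(K_1\cdots K_r+K_r\cdots K_1)$ is an $A$-step of length $t$.*

*Proof.* Stability is immediate. Put $S_j=s_jA_j$, $\Pi_0=I$ and $\Pi_j=K_1\cdots K_j$. We use the identity

$$
\Pi_j=I+\sum_{i\le j}\Pi_{i-1}(K_i-I)
$$

three times, together with (3.2) and (3.3). Inserting (S1) gives

$$
\Pi_j=I+O_2(t). \tag{5.1}
$$

Inserting (S2) and then using (5.1) gives

$$
\Pi_j=I+\sum_{i\le j}\Pi_{i-1}S_i+O_4(t^2)=I+\sum_{i\le j}S_i+O_4(t^2). \tag{5.2}
$$

Finally insert (S3), and use (5.2) in front of $S_j$ and (5.1) in front of $S_j^2$. Since $\sum_j(s_jt^2+s_j^2t)\le Ct\rho$, we get

$$
\begin{aligned}
\Pi_r&=I+\sum_j\Pi_{j-1}\big(S_j+\tfrac12S_j^2\big)+O_6(t\rho)\\
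&=I+tA+\sum_{i<j}S_iS_j+\tfrac12\sum_jS_j^2+O_6(t\rho).
\end{aligned}
$$

Reversing the product replaces $i<j$ by $i>j$. The average of the two quadratic terms is therefore $\frac12(\sum_jS_j)^2=\frac12t^2A^2$. This proves (S3) for the average. Equations (5.1) and (5.2), applied to both orders, give (S1) and (S2). ∎

From now on, put $\delta=t/n=t^2/T$.

**Corollary 5.2.** *Suppose that $K$ is stable of length $\delta$ and*

$$
K=I+O_2(\delta),\qquad K=I+\delta A+O_4(\delta t^2).
$$

*Then $K^n$ is an $A$-step of length $t$.*

*Proof.* Since $\delta^2A^2=O_4(\delta t^2)$, the operator $K$ is an $A$-step of length $\delta$. Apply Lemma 5.1 to $n$ copies of $K$. ∎

## 6. Applications

Assume (H). We use Itô's formula and the following standard fact [9, Chapters II and V]. If $Z$ is a Lévy process and $F$ is globally Lipschitz, then

$$
\xi_s=x+\int_0^sF(\xi_{r-})\,dZ_r \tag{6.1}
$$

has a unique solution, and these solutions form a time-homogeneous Markov family.

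### 6.1. Lévy driven components

Let $F$ be smooth with bounded derivatives of every order $\ge1$. Let $Z$ have mean $\bar b=E[Z_1]$, Gaussian covariance $\Sigma$ and Lévy measure $\mu$, with $\int|v|^p\mu(dv)<\infty$ for all $p\ge2$. Constants below depend on $Z$ only through upper bounds for $|\bar b|$, $|\Sigma|$ and these integrals.

The generator of $Z$ is

$$
G\phi(z)=\nabla\phi(z)\bar b+\tfrac12\operatorname{tr}(\Sigma D^2\phi(z))+\int\!\!\int_0^1(1-\theta)D^2\phi(z+\theta v)[v,v]\,d\theta\,\mu(dv).
$$

In particular,

$$
|G\phi(0)|\le C\|\phi\|_{2,p}. \tag{6.2}
$$

With $g_x(z)=g(x+F(x)z)$, the generator of (6.1) is $\mathcal Ag(x)=Gg_x(0)$. Define the exact operator and the Euler operator by

$$
K_sg(x)=E[g(\xi_s)],\qquad \mathcal E_sg(x)=E[g_x(Z_s)].
$$

**Lemma 6.1.** *The following hold for $0<s\le T$.*

(i) $\|\mathcal Ag\|_{k,p+2}\le C\|g\|_{k+2,p}$.

(ii) *Each of $K_s$ and $\mathcal E_s$ is stable of length $s$, and equals both $I+O_2(s)$ and $I+s\mathcal A+O_4(s^2)$.*

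(iii) *For every vector $y$, matrix $H$ and integer $q\ge1$,*

$$
E|y+HZ_s|^{2q}\le|y|^{2q}+Cs(|y|+|H|)^{2q}.
$$

*Proof.* Let $|\alpha|\le k$. By the chain rule, $\partial_x^\alpha g_x(z)$ is a sum of terms $(\partial^\beta g)(x+F(x)z)\,\pi(x,z)$. Here $|\beta|\le k$, and $\pi$ is a polynomial in $z$ of degree at most $k$ with coefficients bounded in $x$. Each derivative in $z$ costs at most a factor $C(1+|x|)$, and $1+|x+F(x)z|\le C(1+|x|)(1+|z|)$. Hence

$$
\|\partial^\alpha_xg_x\|_{2,p+k}\le C\|g\|_{k+2,p}(1+|x|)^{p+2}.
$$

This permits differentiation under the integral in $G$, and (6.2) gives (i). Likewise,

$$
\|g_x\|_{k,p}\le C\|g\|_{k,p}(1+|x|)^{p+k},\qquad
\big\|\,z\mapsto|y+Hz|^{2q}\big\|_{2,2q}\le C(|y|+|H|)^{2q}. \tag{6.3}
$$

By (6.2) and the second bound, with $y=x$ and $H=F(x)$, we have $\mathcal Aw_q\le Cw_q$.

For $g\in C_p^2$, Itô's formula shows that

$$
M_s=g(\xi_s)-g(x)-\int_0^s\mathcal Ag(\xi_r)\,dr
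$$

is a local martingale. Taking $g=w_q$, we see that $e^{-Cs}w_q(\xi_s)$ is a nonnegative local supermartingale, hence a supermartingale. Thus $K_s$ is stable, and $E[w_q(\xi_\tau)]\le Cw_q(x)$ for all stopping times $\tau\le T$.

With $q\ge p+2$, this bounds the variables $M_\tau$ in $L^2$, so $M$ is a martingale. Consequently,

$$
K_s-I=\int_0^sK_r\mathcal A\,dr=O_2(s),\qquad
K_s-I-s\mathcal A=\int_0^s(K_r-I)\mathcal A\,dr=O_4(s^2).
$$

Apply these two estimates to $Z$ itself, that is, to (6.1) with $F$ the identity matrix and $x=0$. They give

$$
|E[\phi(Z_s)]-\phi(0)|\le Cs\|\phi\|_{2,p},\qquad
|E[\phi(Z_s)]-\phi(0)-sG\phi(0)|\le Cs^2\|\phi\|_{4,p}.
$$

By (6.3), the choice $\phi=g_x$ yields the expansions of $\mathcal E_s$, and the choice $\phi(z)=|y+Hz|^{2q}$ yields (iii). Stability of $\mathcal E_s$ is (iii) with $y=x$ and $H=F(x)$. ∎

Part (i), with $F=h$ and $Z=Y$, proves (3.1) for $L_{d+1}$. For $L_0,\dots,L_d$, (3.1) is clear because their coefficients, and all derivatives of those coefficients, grow at most quadratically.

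### 6.2. The coordinate approximations

**Lemma 6.2.** *For $0\le i\le d$ and $0<s\le t$, the operator $Q_{i,s}$ is an $L_i$-step of length $s$. If $\eta(\varepsilon)\le Ct^2$, then $Q_{d+1,t}$ is an $L_{d+1}$-step of length $t$.*

*Proof.* (a) *Jump component.* Apply Lemma 6.1 with $F=h$ and $Z=\hat Y^\varepsilon$, whose characteristics are bounded uniformly in $\varepsilon$. Call the resulting generator $L^\varepsilon_{d+1}$. Then

$$
(L_{d+1}-L^\varepsilon_{d+1})g(x)=\int_{|y|\le\varepsilon}\big(g_x(y)-g_x(0)-\nabla g_x(0)y-\tfrac12D^2g_x(0)[y,y]\big)\nu(dy).
$$

By Taylor's formula and (6.3), this difference is $O_3(\eta(\varepsilon))$. Therefore

$$
Q_{d+1,\delta}=I+\delta L_{d+1}+O_4(\delta t^2).
$$

Lemma 6.1(ii) supplies the other hypotheses of Corollary 5.2, which now applies to $Q_{d+1,t}=(Q_{d+1,\delta})^n$.

(b) *Continuous components.* Let $U=V_i$, $\gamma=\sum_l\gamma_l$ and $\Delta=c_5(u,U)x-x$. Induction on the stages gives $|\kappa_l|\le Ce^{C|u|}(1+|x|)$. Since $U$ is Lipschitz, also $|\kappa_l-U(x)|\le C|u|e^{C|u|}(1+|x|)$. Thus

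$$
|\Delta|\le C|u|e^{C|u|}(1+|x|),\qquad|\Delta-u\gamma U(x)|\le Cu^2e^{C|u|}(1+|x|).
$$

Taylor's formula gives

$$
w_q(x+\Delta)\le w_q(x)+u\gamma\nabla w_q(x)U(x)+Cu^2e^{C|u|}w_q(x).
$$

Put $u=B_s^i$ and take expectations. Since $|E[B^i_s]|\le s$ and $E[|B^i_s|^le^{C|B^i_s|}]\le C's^{l/2}$, stability follows.

Next, the $j$th derivative of $u\mapsto g(\exp(uU)x)$ is $(U^jg)(\exp(uU)x)$. Gronwall's lemma gives $|\exp(uU)x|\le Ce^{C|u|}(1+|x|)$. Expand this function of $u$ at zero, and use (2.1) with the mean value theorem to replace $\exp$ by $c_5$. For $1\le l\le6$, we obtain

$$
\Big|g(c_5(u,U)x)-\sum_{j<l}\frac{u^j}{j!}U^jg(x)\Big|\le C\|g\|_{l,p}|u|^le^{C|u|}(1+|x|)^{p+6}.
$$

Let $k\in\{1,2,3\}$. For $i=0$, take $u=s$ and $l=k$. For $i\ge1$, take $u=B^i_s$ and $l=2k$, and use that the odd moments vanish and $E[(B_s^i)^{2j}]/(2j)!=(s/2)^j/j!$. In both cases,

$$
Q_{i,s}=\sum_{j<k}\frac{(sL_i)^j}{j!}+O_{2k}(s^k),
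$$

which implies (S1)–(S3). ∎

### 6.3. The reference chain

Now take $F=(\tilde V_0,V,h)$ and $Z_s=(s,B_s,Y_s)$. Then (6.1) is (1.1), $\mathcal A=L$ and $K_s=P_s$. Let $\mathcal E_\delta$ be the corresponding Euler operator.

**Lemma 6.3.** *For $0\le j\le n^2$ and $p\ge2$, we have $\|\mathcal E_\delta^jg\|_{6,p}\le C\|g\|_{6,p}$.*

*Proof.* We have $\mathcal E^j_\delta g(x)=E[g(\zeta_j)]$, where

$$
\zeta_0=x,\qquad\zeta_{j+1}=\zeta_j+F(\zeta_j)\Delta_{j+1},
$$

and the $\Delta_j$ are independent copies of $Z_\delta$. Each $\zeta_j$ is a finite composition of smooth functions of $x$. For $|\alpha|\ge1$,

$$
\partial^\alpha\zeta_{j+1}=\partial^\alpha\zeta_j+H_j\Delta_{j+1},\qquad H_j=\partial^\alpha[F(\zeta_j)].
$$

The chain rule gives $|H_j|\le C(|\partial^\alpha\zeta_j|+\Gamma_j)$. Here $\Gamma_j$ is a fixed polynomial in the quantities $|\partial^\beta\zeta_j|$ with $1\le|\beta|<|\alpha|$, and $\Gamma_j=0$ if $|\alpha|=1$. Applying Lemma 6.1(iii) conditionally on $\Delta_1,\dots,\Delta_j$, we get

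$$
E|\partial^\alpha\zeta_{j+1}|^{2q}\le(1+C\delta)E|\partial^\alpha\zeta_j|^{2q}+C\delta\,E[\Gamma_j^{2q}].
$$

Since $|\partial^\alpha\zeta_0|\le1$ and $j\delta\le T$, induction on $|\alpha|$ shows that every moment of $\partial^\alpha\zeta_j$ is bounded uniformly in $x,j,n$. Stability and Jensen's inequality also give $E|\zeta_j|^{2p}\le C(1+|x|^{2p})$.

For fixed $j$, the derivatives of $g(\zeta_j)$ up to order six are bounded, locally uniformly in $x$, by a polynomial in $|\Delta_1|,\dots,|\Delta_j|$. We may therefore differentiate under the expectation. The chain rule and the Cauchy–Schwarz inequality yield

$$
|\partial^\alpha E[g(\zeta_j)]|\le C\|g\|_{6,p}\,\big\|1+|\zeta_j|^p\big\|_{L^2}\le C\|g\|_{6,p}(1+|x|^p),\qquad|\alpha|\le6.\quad∎
$$

### 6.4. Second-order convergence

**Theorem 6.4.** *Assume* (H), *and choose $\varepsilon=\varepsilon(n)\in(0,1]$ with $\eta(\varepsilon)\le C_0(T/n)^2$ for some constant $C_0$. Let $X^{(n)}$ be any of the three schemes of Section 2. For each $p\ge2$, there are $C$ and $q$ such that*

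$$
\big|E[f(X_T(x))]-E[f(X^{(n)}_T(x))]\big|\le\frac{C\|f\|_{6,p}(1+|x|^{2q})}{n^2}
$$

*for all $f\in C^6_p$, $x\in\mathbf R^N$ and $n\ge1$.*

*Proof.* Put $R=\mathcal E_\delta^n$. By Lemma 6.1(ii) and Corollary 5.2, both $R$ and $P_t=P_\delta^n$ are $L$-steps of length $t$.

In each product of Section 2, the factors with index $i$ have total length $t$. By Lemmas 6.2 and 5.1, the operator $Q$ in (2.2) is also an $L$-step of length $t$. Thus (S3) gives

$$
P_t-R=O_6(t^3),\qquad Q-R=O_6(t^3).
$$

Lemma 6.3 bounds $R^j$ on $C_p^6$ for $j\le n$. Applying Theorem 4.1 twice,

$$
P_T-Q^n=(P_t^n-R^n)-(Q^n-R^n)=O_6(t^2).\quad∎
$$

Theorem 6.5 of [13] assumes $\eta(\varepsilon)\le(T/n)^3$, so it is contained in Theorem 6.4 with $C_0=T$. The weaker threshold agrees with the small-jump error bound of [7] for jump-adapted schemes.

*Final comment.* The Euler chain is used only in the proof. It is never simulated, and its $n^2$ steps add nothing to the cost of the scheme.

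## Appendix. The abstract framework

This appendix is not needed for Theorem 6.4. It derives Theorems 4.1 and 5.1 of [13] from Sections 4 and 5. In our notation, the relevant hypotheses of [13] are as follows.

- $(\mathcal M)$: the operator $Q_s$ is positive, $\|Q_sg\|_{0,p}\le C\|g\|_{0,p}$, and $Q_s|x|^{2q}\le(1+Cs)|x|^{2q}+Cs$.
- $\mathcal R(m,\delta_m)$: for $1\le l\le m$, the difference $Q_s-\sum_{j\le l}s^je_j$ is $O_{2l+2}(s^{l+1})$ if $l<m$, and $O_{2m+2}(s\delta_m(s))$ if $l=m$. The remaining clauses concern only the operators $e_j$, and include (3.1) for $e_1$.
- $(\mathcal M_P)$ includes the bound $\|P_sg\|_{k,p}\le C\|g\|_{k,p}$.

In both theorems $e_0=I$, so $Q_s1\le1+Csw_q$ for large $q$. Adding the inequality in $(\mathcal M)$ shows that $Q_s$ is stable.

**A.1. The rate theorem.** Theorem 4.1 of [13] states that, if $P$ and $Q$ have the same $e_0,\dots,e_m$, then the error is at most $C(T,x)\delta_m(T/n)\|f\|_{2m+2,p}$. This is our Theorem 4.1 with $R=P_t$, $k=2m+2$ and $a=\delta_m(t)$.

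**A.2. The composition theorem.** Theorem 5.1 of [13] assumes $(\mathcal M)$ and $\mathcal R(2,\delta_2)$ for operators $Q_{i,s}$ with $e_j=L_i^j/j!$. It concludes that the three operators (2.2) satisfy the same hypotheses with $e_j=L^j/j!$, the coefficients of $P$. As is implicit in the proof there, $\delta_2(s)$ is nondecreasing and at least a constant multiple of $s^2$. Take $\rho=t^2+\delta_2(t)$.

Conditions (S2) and (S3) for $Q_{i,s}$ are then assumed. For (S1), convolve $g$ with an even mollifier of width $\sqrt s$ to obtain $g^s$, with

$$
s^{-1}\|g-g^s\|_{0,p}+\|g^s\|_{2,p}+s\|g^s\|_{4,p}\le C\|g\|_{2,p}.
$$

Applying $(\mathcal M)$ to $g-g^s$, and the expansion with $l=1$ to $g^s$, gives (S1).

Lemma 5.1, whose proof works for every $t\in(0,T]$, now gives the required expansions. The clauses on the $e_j$ hold because these are the coefficients of $P$. Finally, $(\mathcal M)$ passes to averages, and it passes to products because $Q_s1\le Cw_q$ for all $q\ge1$. The rate follows from A.1.
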